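\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PN}{\ensuremath{\mathrm{PPAD}^{\mathrm{NP}}}}
\newcommand{\FN}{\ensuremath{\mathrm{FP}^{\mathrm{NP}}}}
\newcommand{\EOL}{\textsc{End Of The Line}}
\newcommand{\EOLN}{\textsc{End Of The Line}$^{\mathrm{NP}}$}
\newcommand{\SK}{\textsc{Strong Kernel}}
\newcommand{\CORE}{\textsc{Core}}
\newcommand{\CC}{\textsc{Clique Circuit}}
\newcommand{\up}{\mathbf{e}}

\title{Complexity of Strong Kernels and Cores: Scarf's Lemma beyond NP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scarf's lemma gives rise to a PPAD-complete problem when its matrices are written out. In two of its principal applications the matrices are exponentially large. For fractional kernels the rows are the cliques of a digraph, and for the core of an $N$-person game the columns are the coalitions. We determine the complexity of both applications. Finding a strong fractional kernel in a clique-acyclic digraph is complete for \PN, the version of PPAD with an NP oracle. Finding a core allocation of a succinctly given balanced game is complete for the same class, already for the fractional core of additively separable hedonic games. Hence neither problem is in PPAD unless $\mathrm{NP}=\mathrm{coNP}$, and neither can be solved in polynomial time with a SAT oracle unless $\PN=\FN$. We also show that finding a kernel in a clique-acyclic digraph on an arbitrary perfect graph is in PPAD. Together with a recent hardness theorem of Cs\'aji, this makes the Boros--Gurvich theorem PPAD-complete with no restriction on the cliques. \\

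\noindent{\bf Keywords}: core of a balanced game, fractional kernels, hedonic games, perfect graphs, PPAD, Scarf's lemma, total search problems.
\end{abstract}

\section{Introduction}

A digraph need not have a kernel, and a group of players need not have a stable partition into coalitions. Scarf's lemma \cite{scarf} restores existence once fractional solutions are allowed. It yields the core of a balanced game \cite{scarf}, fractional stable matchings in hypergraphs \cite{AF}, and strong fractional kernels in clique-acyclic digraphs \cite{AH}. On perfect graphs the last of these can be rounded, which proves the theorem of Boros and Gurvich \cite{BG}.

The computational study of these theorems began with Kintali \cite{kintali} and Kintali, Poplawski, Rajaraman, Sundaram and Teng \cite{KPRST}. Their completeness results concern instances with polynomially many cliques or listed coalitions. The existence theorems make no such assumption. In this paper we remove it, and find that the problems move to a different complexity class.

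\subsection{Scarf's Lemma}

The following form of the lemma is the one used for stability problems \cite{AF}. We write $[n]=\{1,\dots,n\}$.

\begin{theorem}[Scarf's lemma]
Let $B$ be a non-negative $m\times n$ matrix with no zero column, and let $b\in\mathbb R^m$ be positive. Suppose that each row ranks the columns in which it is positive. Then there is $x\geqslant0$ with $Bx\leqslant b$ such that every column $j$ has a row $i$ with $B_{ij}>0$ and $(Bx)_i=b_i$ that ranks each column $k$ with $B_{ik}x_k>0$ at least as high as $j$.
\end{theorem}

For kernels, $B$ has a row for each maximal clique and a column for each vertex. For games, it has a row for each player and a column for each outcome of each coalition. In both cases one dimension of $B$ can be exponential in the size of the input.

\subsection{PPAD and \PN}

For search problems $\mathcal S$ and $\mathcal T$, we write $\mathcal S\leq_P\mathcal T$ if there are polynomial-time maps $f$ and $g$ such that $g(x,y)$ solves the instance $x$ of $\mathcal S$ whenever $y$ solves the instance $f(x)$ of $\mathcal T$. The class PPAD \cite{papa} consists of the problems that reduce to the following one.

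\begin{framed}
\noindent\EOL{} : The input is a pair of Boolean circuits $S,P:\{0,1\}^n\to\{0,1\}^n$ with $P(0^n)=0^n\neq S(0^n)$. A solution is a string $u$ with $P(S(u))\neq u$, or a string $u\neq0^n$ with $S(P(u))\neq u$.
\end{framed}

In \EOLN{} the circuits may also contain \emph{SAT gates}, which report whether their input string encodes a satisfiable formula. The class \PN{} consists of the problems $\mathcal S$ with $\mathcal S\leq_P$ \EOLN. It is one of the classes of total search problems at the second level of the polynomial hierarchy; see \cite{KKMP} for that setting. Note that the reduction itself has no oracle. We write \FN{} for the search problems solvable in polynomial time with a SAT oracle. Every problem in PPAD is in \FN, because its solutions can be verified in polynomial time.

The \emph{graph} of an instance $(S,P)$ has an arc $u\to v$ when $u\neq v$, $S(u)=v$ and $P(v)=u$. All in-degrees and out-degrees are at most one, and no arc enters $0^n$. An \emph{end} is a vertex $u\neq0^n$ with exactly one incident arc, or the vertex $0^n$ if no arc leaves it. It follows directly from the definitions that an end exists and that every end is a solution.

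\subsection{Related Work and Our Contributions}

It was shown in \cite{kintali,KPRST} that finding a strong fractional kernel is PPAD-hard, and that it is PPAD-complete when cliques have at most three vertices. No matching upper bound was given for general clique-acyclic digraphs. Our first theorem shows that the problem is in fact harder.

\begin{theorem}\label{thm:A}
\SK{} is \PN-complete. It remains so for digraphs with no directed cycle of length less than five.
\end{theorem}

Kintali \cite{kintali} also asked for the complexity of finding a point in the core of a balanced $N$-person game with nontransferable utilities. When the coalitions and their outcomes are listed, this is PPAD-complete \cite{KPRST}. For compactly described games, hardness was known for decision problems. Testing core membership is coNP-hard for balanced linear production games \cite{MT}, and deciding whether an additively separable hedonic game has an integral core partition is $\Sigma_2^p$-complete \cite{woeginger}. We classify the total search problem, which is defined in Section~\ref{sec:coredef}.

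\begin{theorem}\label{thm:B}
\CORE{} is \PN-complete. It remains so for additively separable hedonic games with polynomially bounded integer values.
\end{theorem}

For perfect graphs, Cs\'aji \cite{csaji} recently proved that finding a kernel in a clique-acyclic orientation is PPAD-hard, and that it is in PPAD when the maximal cliques are part of the input. A perfect graph can have exponentially many maximal cliques, and Pass-Lanneau, Igarashi and Meunier \cite{PIM} pointed out that the general problem was not known to lie in PPAD or any other standard class of total problems. We supply the missing upper bound.

\begin{theorem}\label{thm:C}
Given a digraph whose underlying graph is perfect, finding a kernel or a proper cycle inside a clique is in PPAD. Consequently, by \cite{csaji}, this problem is PPAD-complete.
\end{theorem}

Our lower bounds use three earlier ideas. The embedding of a path into a vector field is due to Hirsch, Papadimitriou and Vavasis \cite{HPV}, and its hypercube form is due to Rubinstein \cite{rubinstein}. The purify-and-sort construction is due to Deligkas, Fearnley, Hollender and Melissourgos \cite{DFHM}. The five-cycle gadget for halving is from \cite{kintali}. We need the first two in the presence of an oracle, so we prove the versions we use in full. The new steps are the simulation of the oracle by cliques and by coalitions, and the exact upper bounds that never list either.

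\section{Kernels and Cores}\label{sec:defs}

Let $D=(V,A)$ be a digraph without loops. Let $I^\circ(v)$ be the set of vertices $u$ with $(u,v)\in A$, and put $I(v)=I^\circ(v)\cup\{v\}$. Two vertices are \emph{adjacent} if some arc joins them. Cliques and independent sets refer to this adjacency. A \emph{kernel} is an independent set that meets every $I(v)$.

For $x:V\to\mathbb R_{\geqslant0}$ and $U\subseteq V$, put $x(U)=\sum_{u\in U}x(u)$, and let $\omega_x(U)$ be the largest value of $x(K)$ over cliques $K\subseteq U$. In particular $\omega_x(\emptyset)=0$. The function $x$ is a \emph{strong fractional kernel} if
\[
\omega_x(V)\leqslant1\qquad\text{and}\qquad \omega_x(I(v))\geqslant1\quad\text{for all }v\in V .
\]
An arc is \emph{irreversible} if its reverse is absent. A directed cycle of irreversible arcs is \emph{proper}, and $D$ is \emph{clique-acyclic} if no clique contains a proper cycle. Aharoni and Holzman \cite{AH} proved that every clique-acyclic digraph has a strong fractional kernel. Clique-acyclicity is coNP-complete to recognize \cite{AnHo}, so we accept a violation of it as an answer.

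\begin{framed}
\noindent\SK{} : Given a digraph $D$, output a rational strong fractional kernel of $D$, or a proper cycle contained in a clique.
\end{framed}

On clique-acyclic digraphs this is the problem posed in \cite{kintali}. Our hard instances are all clique-acyclic.

\subsection{A Fixed-point Equation for Kernels}

Both bounds for \SK{} come from one equation.

\begin{lemma}\label{lem:eq}
Every strong fractional kernel $x$ satisfies $x(v)=1-\omega_x(I^\circ(v))$ for all $v\in V$.
\end{lemma}
\begin{proof}
The vertex $v$ is adjacent to all of $I^\circ(v)$, so $\omega_x(I(v))=x(v)+\omega_x(I^\circ(v))$. By the definition, this number is both at most $1$ and at least $1$.
\end{proof}

Define $\Phi:[0,1]^V\to[0,1]^V$ by
\[
\Phi(x)(v)=\max\{0,\;1-\omega_x(I^\circ(v))\}.
\]
With $n=|V|$, this map is $n$-Lipschitz in the maximum norm.

\begin{lemma}\label{lem:approx}
Let $x\in[0,1]^V$ and $\|\Phi(x)-x\|_\infty\leqslant\epsilon$. Then $\omega_x(I(v))\geqslant1-\epsilon$ for every $v$. Moreover, every clique $K$ with $x(K)>1+n\epsilon$ contains a proper cycle.
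\end{lemma}
\begin{proof}
The first claim holds because $x(v)\geqslant1-\omega_x(I^\circ(v))-\epsilon$.

Let $K$ be a clique with no proper cycle, and let $K'=\{v\in K:x(v)>\epsilon\}$. If $K'$ is empty, then $x(K)\leqslant n\epsilon$. Otherwise some $s\in K'$ has no irreversible arc leading to another vertex of $K'$. Since $K'$ is a clique, this means $K'\setminus\{s\}\subseteq I^\circ(s)$. From $x(s)>\epsilon$ we get $\Phi(x)(s)>0$, and hence $x(s)\leqslant1-\omega_x(I^\circ(s))+\epsilon$. Thus $x(K')\leqslant1+\epsilon$ and $x(K)\leqslant1+n\epsilon$.
\end{proof}

Taking $\epsilon=0$ derives the Aharoni--Holzman theorem from Brouwer's theorem. Kir\'aly and Pap \cite{KP} gave a related topological proof of the Boros--Gurvich theorem, using Sperner's lemma.

\subsection{Cores of Succinct Games}\label{sec:coredef}

A \emph{succinct game} has players $[N]$ and a collection of \emph{options}. An option $o$ consists of a non-empty coalition $T_o\subseteq[N]$ and an integer payoff $v_i(o)$ for each $i\in T_o$. The options are described by a circuit that maps bit strings to options. In addition, every player has the option of staying alone with payoff $0$.

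\begin{framed}
\noindent\CORE{} : Given a succinct game, output a list of options with positive rational weights such that
\begin{itemize}
\item for each player, the listed options containing that player have total weight $1$, and
\item every option $o$ of the game has a member $i$ such that $v_i(o')\geqslant v_i(o)$ for all listed options $o'$ containing $i$.
\end{itemize}
\end{framed}

Such a list is also called an element of the \emph{fractional core} \cite{BF}. To relate it to Scarf's theorem, let $\mathcal V(T)$ be the set of vectors $u\in\mathbb R^T$ for which the options inside $T$ can be weighted so that every player of $T$ has total weight $1$ and every option used pays each of its members $i$ at least $u_i$. This game is balanced, because weightings for a balanced family of coalitions can be averaged. A payoff vector is blocked in $\mathcal V$ exactly when a single option strictly improves on it for all its members. So \CORE{} asks for a point in the core of $\mathcal V$, together with weights that realize it.

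In an \emph{additively separable hedonic game}, player $i$ assigns a value $a(i,j)$ to each other player $j$. Every non-empty set $T$ is an option, and it pays $\sum_{j\in T\setminus\{i\}}a(i,j)$ to its member $i$.

\subsection{Our Approach}

Section~\ref{sec:member} places \SK{} and \CORE{} in \PN. Section~\ref{sec:hard} introduces an auxiliary problem \CC{} and proves
\[
\text{\EOLN}\ \leq_P\ \text{\CC}\ \leq_P\ \text{\SK}.
\]
Section~\ref{sec:hedonic} proves \CC{} $\leq_P$ \CORE{} for hedonic games. Section~\ref{sec:ppad} treats perfect graphs and other cases in which the oracle can be removed.

\section{Reductions to \EOL}\label{sec:member}

We use three general facts. The first allows the reductions of this section to call the oracle.

\begin{lemma}\label{lem:closure}
Suppose that $\mathcal S$ reduces to \EOLN{} by maps $f,g$ computable in polynomial time with a SAT oracle. Then $\mathcal S\in\PN$.
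\end{lemma}
\begin{proof}
Given $x$, consider the graph of the instance $f(x)$. By padding, we may assume that the lengths of its vertices and of the strings $g(x,u)$ depend only on $|x|$. Rename each vertex $u$ as $(0,u,0\cdots0)$. For each end $u$, add the vertex $(1,u,g(x,u))$ and join it to $u$ by an arc. This arc enters $u$ if $u\neq0^n$ and $u$ has no incoming arc, and it leaves $u$ otherwise. All remaining strings are isolated.

Let $S'$ and $P'$ return the successor and the predecessor in the new graph, and return their argument when there is none. They have polynomial-size circuits with SAT gates, which recompute $f(x)$ and $g(x,u)$ internally. These circuits can be written down without an oracle. The solutions of $(S',P')$ are exactly the added vertices, and the last field of such a vertex solves $x$.
\end{proof}

The second fact is the membership of approximate Brouwer fixed points in PPAD.

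\begin{lemma}[\cite{papa}; {\cite[Proposition 2.2]{EY}}]\label{lem:brouwer}
Suppose that an input $J$ specifies a rational box $X$ and a map $G:X\to X$ with Lipschitz constant at most $2^{\mathrm{poly}(|J|)}$. Suppose that $G$ can be evaluated at rational points in polynomial time. Then the problem of finding a rational $x$ with $\|G(x)-x\|_\infty\leqslant\epsilon$, given $J$ and a rational $\epsilon>0$ in binary, reduces to \EOL.
\end{lemma}

The proof of this lemma follows a Sperner path in a fine subdivision and uses $G$ only to label the vertices of the subdivision. If the evaluation of $G$ calls an oracle, the same reduction therefore works with that oracle.

The third fact converts approximate solutions into exact ones.

\begin{lemma}\label{lem:round}
Consider a finite system $Mx\leqslant b$ in $n$ variables, where $M$ has entries in $\{0,\pm1\}$ and $b$ is integral. If some point violates each inequality by less than $1/(n+1)!$, then the system is feasible.
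\end{lemma}
\begin{proof}
Suppose not, and take a minimal infeasible subsystem. It has $r\leqslant n+1$ rows and rank $r-1$. By Farkas' lemma and Cramer's rule, there is a non-negative integer vector $y$, supported on these rows and with entries at most $n!$, such that $y^{\mathsf T}M=0$ and $y^{\mathsf T}b\leqslant-1$. Every point $x$ then has $y^{\mathsf T}(Mx-b)\geqslant1$. The entries of $y$ sum to at most $(n+1)!$, so some row is violated by at least $1/(n+1)!$.
\end{proof}

\begin{theorem}\label{thm:skmember}
\SK{} reduces to \EOL{} relative to an oracle that finds a maximum-weight clique of $D$ for given non-negative rational weights.
\end{theorem}
\begin{proof}
The oracle evaluates $\Phi$, since vertices outside $I^\circ(v)$ can be given weight zero. Apply Lemma~\ref{lem:brouwer} to $\Phi$ with $\epsilon=1/(n+2)!$, and let $x$ be the resulting point. Find a clique $K$ maximizing $x(K)$. If $x(K)>1+n\epsilon$, then $K$ contains a proper cycle by Lemma~\ref{lem:approx}. We find it among the irreversible arcs of $K$ and output it.

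Otherwise, use the oracle and Lemma~\ref{lem:approx} to choose for every $v$ a clique $K_v\subseteq I(v)$ with $x(K_v)\geqslant1-\epsilon$. Consider the system
\begin{equation}\label{eq:face}
y\geqslant0,\qquad y(K)\leqslant1\ \text{ for all cliques }K,\qquad y(K_v)\geqslant1\ \text{ for all }v\in V.
\end{equation}
The point $x$ violates each inequality by at most $n\epsilon<1/(n+1)!$, so the system is feasible by Lemma~\ref{lem:round}. The clique oracle solves its separation problem. Given a separation oracle, the ellipsoid method finds a vertex of a non-empty rational polytope in time polynomial in the dimension and the encoding length of a single inequality \cite[Chapter 6]{GLS}. Any solution of \eqref{eq:face} is a strong fractional kernel.
\end{proof}

A \emph{coalition oracle} for a succinct game takes an integer vector $u$ and returns an option $o$ with $v_i(o)\geqslant u_i$ for all $i\in T_o$, or reports that none exists. We take it to be deterministic. The next proof is a discrete version of the fixed-point proofs of Scarf's theorem that go back to Shapley \cite{shapley}.

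\begin{theorem}\label{thm:coremember}
\CORE{} reduces to \EOL{} relative to a coalition oracle.
\end{theorem}
\begin{proof}
Let $M\geqslant0$ be an integer upper bound on all payoffs, and let $X=[0,M+1]^N$. For an integer point $u\in X$, let $T(u)$ be the coalition of the option returned by the oracle, with $T(u)=\emptyset$ if there is none. Use the standard triangulation of $X$, in which each unit cube is cut according to the order of the fractional parts. A point $p\in X$ is then a convex combination $\sum_{j=0}^N\lambda_ju^j$ of integer points that are pairwise at distance at most $1$ in the maximum norm. Put
\[
\ell_i(p)=(N+1)\sum_{j:\,i\in T(u^j)}\lambda_j ,
\]
and let $G(p)_i$ be $p_i+\ell_i(p)-1$ truncated to $[0,M+1]$. This map is Lipschitz with a constant polynomial in $N$. Apply Lemma~\ref{lem:brouwer} with $\epsilon=1/(N+3)!$ to obtain $p$.

Suppose that $\ell_i(p)>1+\epsilon$. Then $p_i\geqslant M+1-\epsilon$, so the points $u^j$ with $u^j_i\leqslant M$ have total weight at most $\epsilon$. Only these points can have $i\in T(u^j)$. This gives $\ell_i(p)\leqslant(N+1)\epsilon<1$, a contradiction. Hence $\ell_i(p)\leqslant1+\epsilon$ for all $i$.

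Summing over $i$ shows that the points with $T(u^j)=\emptyset$ have total weight at least
\[
1-\frac{N(1+\epsilon)}{N+1}>\epsilon .
\]
All coordinates of such a point are at least $1$, because a player can stay alone with payoff $0$. Therefore $p_i>\epsilon$ for all $i$, and this forces $\ell_i(p)\geqslant1-\epsilon$.

By Lemma~\ref{lem:round}, the system
\[
y_0,\dots,y_N\geqslant0,\qquad \sum_{j:\,i\in T(u^j)}y_j=1\quad(i\in[N])
\]
is feasible. Solve it, and give weight $y_j$ to the option returned at $u^j$, whenever there is such an option and $y_j>0$.

To check the second condition of \CORE, fix a point $u^*$ among the $u^j$ with $T(u^*)=\emptyset$. Every option $o$ has a member $i$ with $v_i(o)\leqslant u^*_i-1$. A listed option that contains $i$ and was returned at $u^j$ pays $i$ at least $u^j_i\geqslant u^*_i-1\geqslant v_i(o)$.
\end{proof}

\begin{corollary}\label{cor:member}
\SK{} and \CORE{} are in \PN.
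\end{corollary}
\begin{proof}
Both oracles can be implemented with a SAT oracle by binary search. Apply Theorems~\ref{thm:skmember} and~\ref{thm:coremember} and Lemma~\ref{lem:closure}.
\end{proof}

\section{Proof of \PN-completeness}\label{sec:hard}

A \emph{clique circuit} has a finite set of nodes, each of which is the output of exactly one gate. Cycles are allowed. An assignment gives each node $z$ a value $x(z)\in[0,1]$. The values $0$ and $1$ are called \emph{pure}. There are three types of gate, each written here with output $z$.
\begin{itemize}
\item \textsc{Nor}$(u_1,\dots,u_r)$, with $r\geqslant0$, requires $x(z)=1-\max\{0,x(u_1),\dots,x(u_r)\}$.
\item \textsc{Double}$(u)$ requires $x(z)=\min\{1,2x(u)\}$.
\item \textsc{Clique} is specified by a power of two $k\geqslant2$, a graph $H$ with a proper $k$-colouring, and an input $u_b$ for each $b\in V(H)$. If all inputs are pure, it requires $x(z)=1$ when $\{b:x(u_b)=1\}$ contains a $k$-clique of $H$, and $x(z)=0$ otherwise. If some input is not pure, it requires nothing.
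\end{itemize}

\begin{framed}
\noindent\CC{} : Given a clique circuit, output a rational assignment that satisfies all its gates.
\end{framed}

We first turn an instance of \EOLN{} into a vector field, then turn the field into a clique circuit, and finally turn the circuit into a digraph.

\begin{lemma}\label{lem:field}
There is an absolute constant $L$ with the following property. Given $(S,P)$ on $n$ bits, let $d=2n+2$ and $X=[-\frac12,\frac32]^d$. There is a map $F:X\to\mathbb R^d$ such that:
\begin{enumerate}
\item[(a)] $F$ is $L$-Lipschitz in the maximum norm, and can be evaluated at rational points in polynomial time using $S$ and $P$ as subroutines;
\item[(b)] $F_i(p)\geqslant0$ when $p_i=-\frac12$, and $F_i(p)\leqslant0$ when $p_i=\frac32$;
\item[(c)] if $\|F(p)\|_2<\frac1{100}$, then $\|p-(u,u,0,0)\|_\infty<\frac14$ for some end $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf Paths in the hypercube.} Replace each arc $u\to v$ of the graph of $(S,P)$ by the following route in $\{0,1\}^{2n+1}$:
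\[
(u,u,0)\ \leadsto\ (u,v,0)\ \to\ (u,v,1)\ \leadsto\ (v,v,1)\ \to\ (v,v,0).
\]
Here $\leadsto$ changes the differing bits one at a time, from left to right. An interior point with last bit $0$ determines $u$, and one with last bit $1$ determines $v$. So the routes are internally disjoint, and the steps entering and leaving a given point can be found with a bounded number of calls to $S$ and $P$. Consecutive steps, including those on consecutive routes, change different coordinates.

Append a last coordinate equal to $0$, and let $\up$ be the unit vector in that coordinate. Declare that the origin is entered by a step in direction $-\up$. The points with exactly one incident step are now the points $(u,u,0,0)$ with $u$ an end.

\medskip\noindent{\bf A basic field.} Let $\delta=1/16$. Define functions $\varphi_1,\varphi_2,\varphi_3$ on $[0,\infty)$ by linear interpolation in the table below.
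\[
\begin{array}{c|cccc}
\rho&0&\delta&2\delta&\geqslant3\delta\\\hline
\varphi_1&1&0&-1&0\\
\varphi_2&1&1&0&0\\
\varphi_3&0&0&0&1
\end{array}
\]
For vectors $\tau$ and $r$, put
\[
\Psi(\rho,\tau,r)=\varphi_1(\rho)\,\tau-\varphi_2(\rho)\,r+\varphi_3(\rho)\,\up .
\]
We claim that $\|\Psi\|_2\geqslant\delta/6$ whenever
\begin{equation}\label{eq:cond}
\langle\tau,r\rangle=0,\qquad \langle\tau,\up\rangle\leqslant0,\qquad \|\tau\|_2^2\geqslant\tfrac12,\qquad \|r\|_2^2\geqslant\tfrac12\rho^2 .
\end{equation}
For $\rho\leqslant2\delta$ we have $\|\Psi\|_2^2\geqslant(\varphi_1^2+\varphi_2^2\rho^2)/2$. In this range, either $|\varphi_1|\geqslant\frac12$, or $\frac\delta2<\rho<\frac{3\delta}2$ and then $\varphi_2\rho\geqslant\frac\delta4$. For $\rho\geqslant2\delta$ we have $\varphi_1=\varphi_3-1$ and $\varphi_2=0$, so $\|\Psi\|_2^2\geqslant(1-\varphi_3)^2/2+\varphi_3^2\geqslant\frac13$. This proves the claim.

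For the direction $a$ of a step, define the \emph{straight field}
\[
W_a(q)=\Psi(\|r\|_\infty,a,r),\qquad\text{where } r=q-\langle q,a\rangle a .
\]
Its arguments satisfy \eqref{eq:cond}, since no step has direction $\up$.

\medskip\noindent{\bf The lower half of $X$.} The part of $X$ with $p_d\leqslant\frac12$ is tiled by the unit cubes centred at the points $c\in\{0,1\}^{d-1}\times\{0\}$. In such a cube write $q=p-c$. There are three cases.

If no step is incident with $c$, put $F=\up$.

If $c$ is entered in direction $a$ and left in direction $b$, then $a\perp b$. Write $q=\alpha a+\beta b+z$ with $z\perp a,b$, and set
\[
\sigma=\max\{\alpha,-\beta\},\qquad t=\min\{1,\max\{0,\tfrac12+2(\alpha+\beta)\}\},\qquad \rho=\max\{|\sigma|,\|z\|_\infty\},
\]
\[
\tau=(1-t)a+tb,\qquad r=\sigma\bigl(ta-(1-t)b\bigr)+z,\qquad F=\Psi(\rho,\tau,r).
\]
These arguments satisfy \eqref{eq:cond}. On the entry facet $\alpha=-\frac12$ we have $\sigma=-\beta$, and $t=0$ whenever $\rho<3\delta$. Hence $F=W_a(q)$ on that facet. In the same way $F=W_b(q)$ on the exit facet $\beta=\frac12$. On every other facet $\rho=\frac12$, so $F=\up$.

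If exactly one step is incident with $c$, let $a$ be its direction. Put $s=-\langle q,a\rangle$ if the step enters $c$, and $s=\langle q,a\rangle$ if it leaves $c$. Set
\[
F=\up+\min\{1,\max\{0,4s\}\}\,\bigl(W_a(q)-\up\bigr).
\]
Then $F=W_a(q)$ on the facet crossed by the step, and $F=\up$ on all other facets. Moreover $F$ equals $W_a(q)$ or $\up$ at every point with $\|q\|_\infty\geqslant\frac14$.

\medskip\noindent{\bf The upper half of $X$.} For $p_d=\frac12+s$ with $0\leqslant s\leqslant1$, let $y=p-p_d\up$ and $\rho=\|y\|_\infty$. Put
\[
F=(1-s)\,W_{-\up}(p)-s\,(y+\up).
\]
At $s=0$ this agrees with the lower half. The component of $F$ orthogonal to $\up$ is $-((1-s)\varphi_2+s)\,y$, and the last coordinate of $F$ is $(1-s)(\varphi_3-\varphi_1)-s$.

If $\rho\leqslant\frac\delta2$, the last coordinate is at most $-\frac12$. If $\frac\delta2\leqslant\rho\leqslant\frac{3\delta}2$, the orthogonal component has norm at least $\frac\delta4$. If $\rho\geqslant\frac{3\delta}2$, then $\varphi_3-\varphi_1\geqslant\frac12$. In this last case, either $s\leqslant\frac14$ and the last coordinate is at least $\frac18$, or $s\geqslant\frac14$ and the orthogonal component has norm at least $\frac{3\delta}8$. So $\|F\|_2\geqslant\delta/6$ throughout the upper half.

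\medskip\noindent{\bf The three properties.} The pieces agree on common facets. On each piece, every coordinate of $F$ is a fixed polynomial in a bounded number of bounded functions with bounded Lipschitz constants. This gives (a). For (b), note that $F=\up$ on the boundary of $X$ in the lower half. In the upper half, $F_i$ is a non-positive multiple of $p_i$ for $i<d$, and $F_d=-1$ on the top facet. Finally, $\delta/6>\frac1{100}$, so the norm bounds give (c).
\end{proof}

\begin{theorem}\label{thm:cc}
\EOLN{} $\leq_P$ \CC.
\end{theorem}
\begin{proof}
{\bf Boolean circuits.} \textsc{Nor} gates compute $1-x$, and hence minima and maxima of real values. They therefore implement ordinary Boolean gates and sorting networks.

A SAT gate can be simulated on pure inputs as follows. By the Cook--Levin theorem, a polynomial-size Boolean circuit converts its input into a CNF formula that is satisfiable exactly when the gate should output $1$. We may assume that the set of variables and the number $k$ of clauses depend only on the input length, and that $k\geqslant2$ is a power of two. Let $H$ have a vertex $(j,\ell)$ for each $j\in[k]$ and each literal $\ell$. Join $(j,\ell)$ to $(j',\ell')$ when $j\neq j'$ and the two literals are not complementary. The input of $(j,\ell)$ is the bit indicating that $\ell$ occurs in clause $j$. The resulting \textsc{Clique} gate decides satisfiability.

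Thus every Boolean circuit with SAT gates has a clique circuit that computes the same function on pure inputs.

\medskip\noindent{\bf Splitting.} From a value $x$ we can compute $\min\{1,2x\}$ and $1-\min\{1,2(1-x)\}$. At least one of these is pure, and both equal $x$ when $x$ is pure. A binary tree of such pairs \emph{splits} a node into any number of nodes. At most one of them is not pure, and all of them equal the original node when it is pure.

\medskip\noindent{\bf The circuit.} Take $F$, $L$ and $d$ from Lemma~\ref{lem:field}, and choose an integer $M>200Ld$ of polynomial size. For $g\in\{0,\dots,M\}^d$, let $p(g)$ be the point with coordinates $-\frac12+2g_i/M$. Define bits $\lambda_i(g)$ by setting $\lambda_i(g)=1$ if $g_i=0$ and $\lambda_i(g)=0$ if $g_i=M$. In all other cases, $\lambda_i(g)=1$ exactly when $F_i(p(g))>0$. By property (b),
\begin{equation}\label{eq:sign}
\lambda_i(g)=1\ \Rightarrow\ F_i(p(g))\geqslant0,\qquad \lambda_i(g)=0\ \Rightarrow\ F_i(p(g))\leqslant0 .
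\end{equation}
Let $\mathcal C$ be a polynomial-size circuit with SAT gates that takes $d$ blocks of $M$ bits, lets $g_i$ be the number of ones in block $i$, and outputs $\lambda(g)$.

Put $B=dM$ and $K=(M+1)(B+1)$. Create nodes $u_{i,j}$ for $i\in[d]$ and $j\in[M]$. Split each of them into $K$ nodes, and use these as the inputs of $K$ copies of $\mathcal C$. For each $i$, sort the $i$th outputs of the copies. Close the cycle by making $u_{i,j}$ equal to the value of rank $j(B+1)$, counted from the largest.

\medskip\noindent{\bf Correctness.} Fix a satisfying assignment. Call a copy of $\mathcal C$ \emph{good} if all its inputs are pure. Each node $u_{i,j}$ spoils at most one copy, so at most $B$ copies are not good. Hence each sorted list has at most $B$ values that are not pure, and they occupy consecutive positions. It follows that at most one of $u_{i,1},\dots,u_{i,M}$ is not pure. Let $m_i$ be the number of these nodes with value $1$. Every good copy reads a point $g$ with $g_i\in\{m_i,m_i+1\}$ for all $i$.

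Fix $i$. Suppose that all good copies output $1$ in coordinate $i$. Since $K-B>M(B+1)$, all the nodes $u_{i,j}$ have value $1$. Then the good copies read $g_i=M$ and output $0$, a contradiction. Suppose instead that all good copies output $0$. Then at most $B$ values in the list are non-zero, so all the $u_{i,j}$ have value $0$. The good copies read $g_i=0$ and output $1$, again a contradiction.

So both outputs occur among the good copies. By \eqref{eq:sign} and property (a), $|F_i(p(m))|\leqslant2L/M$. This holds for every $i$, and therefore $\|F(p(m))\|_2<\frac1{100}$. By property (c), rounding the first $n$ coordinates of $p(m)$ gives an end. Neither the construction nor this decoding uses an oracle.
\end{proof}

\begin{theorem}\label{thm:kernelhard}
\CC{} $\leq_P$ \SK. The digraphs produced have no directed cycle of length less than five.
\end{theorem}
\begin{proof}
We build a digraph with a vertex for each node of the circuit, together with auxiliary vertices. Let $x$ be any strong fractional kernel. We use Lemma~\ref{lem:eq} throughout. In particular, a vertex with no in-neighbour has value $1$, and a vertex whose only in-neighbour is $u$ has value $1-x(u)$.

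A \emph{copy} of a vertex $u$ is the last vertex of a new directed path of length $4$ starting at $u$. It has value $x(u)$. A \emph{negated copy} is defined in the same way with a path of length $5$, and has value $1-x(u)$. Every gadget below reads its inputs through new copies or negated copies.

\medskip\noindent{\bf Nor.} The in-neighbours of the output $z$ are copies of $u_1,\dots,u_r$. They are pairwise non-adjacent, so $x(z)=1-\max\{0,x(u_1),\dots,x(u_r)\}$.

\medskip\noindent{\bf Halving.} Take a directed cycle $c_1,\dots,c_5$, and add an arc from a single negated copy of $u$ to each $c_i$. The two in-neighbours of $c_i$ are adjacent, so $x(c_i)+x(c_{i-1})=x(u)$. The cycle is odd, and hence $x(c_i)=x(u)/2$. Starting from a vertex of value $1$, we obtain a vertex of value $1/k$ for any power of two $k$.

\medskip\noindent{\bf Clique sums.} Let $H$ be a $k$-colourable graph with inputs $u_b$, where $k$ is a power of two. Add an acyclic orientation of $H$ to the digraph. Give each $b\in V(H)$ two further in-neighbours of its own: a negated copy of $u_b$ and a negated copy of a vertex of value $1/k$. Neither is adjacent to another in-neighbour of $b$. Thus
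\[
x(b)=1-\max\Bigl\{\,1-x(u_b),\ \ 1-\tfrac1k,\ \ \omega_x\bigl(I^\circ(b)\cap V(H)\bigr)\Bigr\}.
\]
In particular $x(b)\leqslant1/k$ for all $b$. A clique in $I^\circ(b)\cap V(H)$ has at most $k-1$ vertices, so the third term in the maximum is at most the second. The arcs of $H$ therefore have no effect on these values, and $x(b)=\min\{x(u_b),1/k\}$.

Now add a vertex $o$ whose in-neighbours are the vertices of $H$. Then
\begin{equation}\label{eq:sum}
x(o)=1-\max_{K\text{ clique of }H}\ \sum_{b\in K}\min\{x(u_b),1/k\}.
\end{equation}

\medskip\noindent{\bf Double.} Use \eqref{eq:sum} with $k=2$, with $H$ a single edge, and with both inputs equal to $u$. This gives $x(o)=1-\min\{1,2x(u)\}$. A \textsc{Nor} gadget applied to $o$ produces the required output.

\medskip\noindent{\bf Clique.} Use \eqref{eq:sum} with the graph of the gate, and suppose that its inputs are pure. Then $x(o)=0$ if the inputs of value $1$ contain a $k$-clique, and $x(o)\geqslant1/k$ otherwise. Applying the \textsc{Double} gadget $\log_2k$ times gives $0$ in the first case and $1$ in the second. A final \textsc{Nor} gadget produces the required output.

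\medskip
So every strong fractional kernel satisfies all gates of the circuit. A directed cycle is either the five-cycle of a halving gadget, or contains the whole path leading to a copy or negated copy together with at least one more arc. Its length is therefore at least five. In particular no arc is reversible and there is no directed triangle. A tournament with a directed cycle has a directed triangle, so the digraph is clique-acyclic, and every solution of \SK{} is a strong fractional kernel.
\end{proof}

Theorem~\ref{thm:A} follows from Corollary~\ref{cor:member} and Theorems~\ref{thm:cc} and~\ref{thm:kernelhard}.

\section{Cores of Hedonic Games}\label{sec:hedonic}

We pass through a hypergraphic preference system with exponentially many edges. In such a system each vertex ranks the edges containing it, with ties allowed. A \emph{fractional stable matching} assigns weights $x(E)\geqslant0$ to the edges so that each vertex has total weight at most $1$, and so that each edge $E$ has a vertex at which the edges ranked at least as high as $E$ have total weight $1$. If $E$ is tied with no other edge at any of its vertices, these conditions give
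\begin{equation}\label{eq:edge}
x(E)=1-\max_{w\in E}\ \sum_{E'\succ_wE}x(E'),
\end{equation}
where $E'\succ_wE$ means that $E'$ contains $w$ and $w$ ranks it strictly above $E$.

\begin{theorem}\label{thm:corehard}
\CC{} reduces to \CORE{} for additively separable hedonic games with polynomially bounded integer values.
\end{theorem}
\begin{proof}
By inserting double negations, we may assume that no gate has its output among its inputs.

\medskip\noindent{\bf The preference system.} There are polynomially many \emph{ordinary} edges, including one for each node of the circuit. Each has a private vertex and is tied with no other edge. To make $E$ \emph{read} $E'$, add a new vertex to both edges and let it rank $E'$ above $E$. This adds the term $x(E')$ to the maximum in \eqref{eq:edge} for $E$, and does not change the equation for $E'$.

For a \textsc{Nor} gate, the output edge reads all the input edges. Three edges that read one another cyclically all have weight $\frac12$.

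For \textsc{Double}$(u)$, let an edge $\bar E$ read $u$. Let two edges $E_1$ and $E_2$ each read $\bar E$ and an edge of weight $\frac12$. Add a further edge $E_3$ and a vertex with ranking $E_1\succ E_2\succ E_3$. By \eqref{eq:edge}, $x(E_1)=\min\{x(u),\frac12\}$. Since $x(E_1)\leqslant\frac12$, the same formula holds for $E_2$. Hence $x(E_3)=1-\min\{1,2x(u)\}$, and the output edge reads $E_3$.

For a \textsc{Clique} gate, create for each $b\in V(H)$ an ordinary edge $\bar E_b$ that reads $u_b$, and add a new vertex $w_b$ to $\bar E_b$. Create another ordinary edge $E_0$ containing a new vertex $t$. Add the \emph{clique family}
\[
\mathcal F=\bigl\{\{t\}\cup\{w_b:b\in K\}\ :\ K\text{ is a $k$-clique of }H\bigr\}.
\]
Each vertex is indifferent among the edges of $\mathcal F$ that contain it. The vertex $w_b$ ranks $\bar E_b$ above them, and $t$ ranks $E_0$ below them. Writing $x(\mathcal F)$ for the total weight of the family, we have $x(E_0)=1-x(\mathcal F)$. The output edge reads $E_0$, so its weight is $x(\mathcal F)$.

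Suppose that the inputs of this gate are pure. If $x(u_b)=0$, then $x(\bar E_b)=1$, so every edge of $\mathcal F$ through $w_b$ has weight $0$. Thus $x(\mathcal F)=0$ when the inputs of value $1$ contain no $k$-clique. If they do contain a $k$-clique $K$, apply stability to the corresponding edge of $\mathcal F$. Since $x(\bar E_b)=0$ for $b\in K$, some vertex of that edge receives total weight $1$ from $\mathcal F$. All edges of $\mathcal F$ contain $t$, so $x(\mathcal F)=1$.

Therefore every fractional stable matching satisfies all gates.

\medskip\noindent{\bf The game.} A \emph{type} $\tau$ is an ordinary edge or a clique family. For an ordinary edge, let $W_\tau$ be the edge itself and $q_\tau=|W_\tau|$. For a clique family, let $W_\tau=\{t\}\cup\{w_b:b\in V(H)\}$ and $q_\tau=k+1$. Represent the ranking of each vertex $w$ by distinct positive integers $r_w(\tau)$, where larger numbers are better.

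The players are the vertices, together with two further players $y_\tau$ and $z_\tau$ for each type. For each $w\in W_\tau$, set
\[
\begin{aligned}
a(w,y_\tau)&=r_w(\tau)+1, &\qquad a(w,z_\tau)&=-1,\\
a(y_\tau,w)&=-1, & a(y_\tau,z_\tau)&=q_\tau+1,\\
a(z_\tau,w)&=2, & a(z_\tau,y_\tau)&=1-2q_\tau .
\end{aligned}
\]
Let $\Lambda$ be one more than the sum of all these positive values. The players $y_\tau$ and $z_\tau$ assign the value $-\Lambda$ to every player outside $W_\tau\cup\{y_\tau,z_\tau\}$. For distinct non-adjacent vertices $b,b'$ of the graph of one gate, set $a(w_b,w_{b'})=-\Lambda$. All remaining values are $0$.

For an edge $E$ of type $\tau$, put $\hat E=E\cup\{y_\tau,z_\tau\}$. This coalition pays $r_w(\tau)$ to each $w\in E$, and pays $1$ to each of $y_\tau$ and $z_\tau$.

We claim that a coalition $T$ whose payoffs are all non-negative either is some $\hat E$ or pays $0$ to all its members. This is clear if $T$ is a singleton or consists only of vertices. Otherwise $|T|\geqslant2$ and $T$ contains $y_\tau$ or $z_\tau$ for some $\tau$. Then $T\subseteq W_\tau\cup\{y_\tau,z_\tau\}$. The coalition $\{y_\tau,z_\tau\}$ gives $z_\tau$ a negative payoff, so $T$ contains a vertex. Without $y_\tau$, that vertex would have a negative payoff. Without $z_\tau$, the player $y_\tau$ would have a negative payoff. So $T$ contains both. The payoff of $z_\tau$ now forces $|T\cap W_\tau|\geqslant q_\tau$. For an ordinary edge this gives $T=\hat E$. For a clique family, the players $w_b$ in $T$ come from a clique of $H$, which has at most $k$ vertices. So $T$ contains $t$ and exactly $k$ of the $w_b$, and again $T=\hat E$. This proves the claim.

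\medskip\noindent{\bf Decoding.} Take a solution of \CORE. Its second condition, applied to singletons, shows that all listed coalitions have non-negative payoffs. Let $x(E)$ be the weight of $\hat E$. Each vertex then has total weight at most $1$.

Fix an edge $E$ of type $\tau$. Some $i\in\hat E$ receives at least $v_i(\hat E)>0$ in every listed coalition containing $i$. By the claim, these coalitions all come from edges, and their weights sum to $1$. If $i$ is a vertex, this is the stability condition for $E$ at $i$. If $i\in\{y_\tau,z_\tau\}$, the edges of type $\tau$ have total weight $1$. They have a common vertex that is indifferent among them, and the stability condition for $E$ holds at that vertex. So $x$ is a fractional stable matching, and it solves the circuit.
\end{proof}

Theorem~\ref{thm:B} follows from Corollary~\ref{cor:member} and Theorems~\ref{thm:cc} and~\ref{thm:corehard}.

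\begin{corollary}
Let $\mathcal S$ be \SK{} or \CORE. Then $\mathcal S$ is NP-hard, and $\mathcal S\notin\mathrm{PPAD}$ unless $\mathrm{NP}=\mathrm{coNP}$. Moreover, $\mathcal S\in\FN$ if and only if $\PN=\FN$.
\end{corollary}
\begin{proof}
A function $h$ computable in polynomial time with a SAT oracle reduces to \EOLN: on input $x$, use the graph whose only arc goes from the all-zero string to $(1,h(x))$. Hence $\FN\subseteq\PN$, and the last assertion follows from completeness. Taking $h$ to be satisfiability gives NP-hardness. If $\mathcal S\in\mathrm{PPAD}$, then every formula is mapped to an instance of \EOL{} any of whose solutions reveals whether the formula is satisfiable. Such a solution is a polynomial-size certificate of unsatisfiability when the answer is no.
\end{proof}

A standard adversary argument shows that the equality $\PN=\FN$ has no relativizing proof.

\begin{proposition}
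There is an oracle relative to which $\PN\not\subseteq\FN$.
\end{proposition}
\begin{proof}
At length $n$, the oracle describes a set of arcs on $\{0,1\}^n$. Call it \emph{legal} if it has no loops, has in-degrees and out-degrees at most one, contains $0^n\to1^n$, and has no arc entering $0^n$. Successors and predecessors can be computed with NP queries relative to the oracle, so finding an end is in the relativized class \PN.

We defeat polynomial-time machines one at a time, each at a fresh, sufficiently large length $n$. For each NP query of the machine, check whether some legal extension of the bits fixed so far gives an accepting computation. If so, fix the bits read by that computation and answer yes. Otherwise answer no. Only polynomially many bits are fixed in total.

If the output $u$ is an end of the arcs fixed so far, add an arc in the missing direction between $u$ and a vertex that occurs in no fixed bit. Declare all other arcs of length $n$ absent. The result is a legal extension, so all answers remain correct, but $u$ is not an end.
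\end{proof}

\section{Related Problems in PPAD}\label{sec:ppad}

The upper bounds of Section~\ref{sec:member} use the oracle only to find a clique or a coalition. When that task is easy, the exponential size of Scarf's matrix does no harm.

\subsection{Kernels in Perfect Graphs}

We use two classical facts about a perfect graph. A clique of maximum weight can be found in polynomial time \cite[Chapter 9]{GLS}. The vertices of the polytope
\[
Q=\{y\geqslant0:\ y(K)\leqslant1\text{ for all cliques }K\}
\]
are the incidence vectors of the independent sets \cite{chvatal}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By the first fact, the reduction in Theorem~\ref{thm:skmember} needs no oracle. It returns either a proper cycle inside a clique or a vertex of the polytope \eqref{eq:face}. That polytope is the face of $Q$ on which $y(K_v)=1$ for all $v$. By the second fact, the vertex is the incidence vector of an independent set. This set meets $K_v\subseteq I(v)$ for every $v$, so it is a kernel.

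Cs\'aji \cite{csaji} proved that finding a kernel in a clique-acyclic orientation of a perfect graph is PPAD-hard. His kernels are defined with the arcs reversed, which does not affect the problem.
\end{proof}

\subsection{Digraphs and Games with Efficient Oracles}

\begin{corollary}
\SK{} is in PPAD on every class of digraphs for which a maximum-weight clique can be found in polynomial time. \CORE{} is in PPAD on every class of succinct games with a polynomial-time coalition oracle.
\end{corollary}
\begin{proof}
Replace the oracles in Theorems~\ref{thm:skmember} and~\ref{thm:coremember} by the given algorithms.
\end{proof}

\section{Conclusion and Open Problems}

Without restrictions on cliques or coalitions, the theorem of Aharoni and Holzman and Scarf's theorem on the core both give \PN-complete search problems. The Boros--Gurvich theorem stays in PPAD because cliques in perfect graphs can be optimized efficiently. Our lower bounds concern exact solutions, and for \CORE{} the output includes the weights on the options. The following questions remain open.

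\begin{itemize}
\item Is \SK{} still \PN-hard if each inequality may be violated by a fixed constant? Our clique gadget uses weights of size $1/k$, which a constant error would erase.
\item What is the complexity of finding a fractional kernel that need not be strong, that is, one satisfying only $\omega_x(V)\leqslant1$ and $x(I(v))\geqslant1$, in a clique-acyclic digraph?
\item Does Theorem~\ref{thm:B} hold for symmetric hedonic games, in which $a(i,j)=a(j,i)$?
\end{itemize}

\end{document}
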